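# The simplicial random walk as an alternating projection: short proofs of the Parzanchevski–Rosenthal theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parzanchevski and Rosenthal proved that a random walk on the oriented $(d-1)$-cells of a finite $d$-complex detects its $(d-1)$-homology, at a rate set by the spectral gap. We derive this theorem from one identity: the normalized walk is $J^*(1-\omega Q)J$, where $J$ is an isometry and $Q$ is an orthogonal projection. The laziness thresholds $\frac12$ and $\frac{d-1}{3d-1}$ are the values at which $1-\omega Q$ is a projection and a reflection. We also give short proofs of their three principal theorems on infinite complexes.

## 1. Definitions and statements

We use the definitions of [PR]. Let $X$ be a finite or countable pure simplicial complex of dimension $d\ge1$. The degree of a $j$-cell is the number of $(j+1)$-cells containing it. We assume that the $(d-1)$-cells have bounded degrees.

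Each cell has two orientations, $\sigma$ and $\bar\sigma$. For vertices and the empty cell these are formal signs. Write $\sigma\prec\tau$ if $\sigma$ is a codimension-one face of the oriented cell $\tau$, with the induced orientation.

The *incidence graph* joins each unoriented $d$-cell to its $d+1$ faces. Its connected components are the *components* of $X$. A component is *disorientable* if its $d$-cells can be oriented so that any two sharing a $(d-1)$-cell induce the same orientation on it.

**Forms.** Let $\Omega^j$ be the Hilbert space of real functions on oriented $j$-cells that are odd, meaning $f(\bar\sigma)=-f(\sigma)$, and have finite norm. Here
$$\|f\|^2=\sum_\sigma \frac{f(\sigma)^2}{\deg\sigma}\quad(j=d-1),\qquad \|f\|^2=\sum_\sigma f(\sigma)^2\quad(j\ne d-1),$$
with sums over unoriented cells. The form $\mathbf 1_\sigma$ is $1$ at $\sigma$, $-1$ at $\bar\sigma$, and $0$ elsewhere. For $F\in\Omega^d$, $f\in\Omega^{d-1}$ and $h\in\Omega^{d-2}$, the boundary, its adjoint, and the lower coboundary are
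$$\partial F(\sigma)=\sum_{\tau\succ\sigma}F(\tau),\qquad \partial^*f(\tau)=\sum_{\sigma\prec\tau}\frac{f(\sigma)}{\deg\sigma},\qquad \delta h(\sigma)=\deg\sigma\sum_{\rho\prec\sigma}h(\rho).$$

The upper Laplacian is $\Delta=\partial\partial^*$. The *closed* forms are $Z=\ker\partial^*=\ker\Delta$, and the *exact* forms are $B=\delta\Omega^{d-2}\cap\Omega^{d-1}\subseteq Z$. The *spectral gap* and the *essential gap* are
$$\lambda=\min\operatorname{Spec}\Delta|_{B^\perp},\qquad \tilde\lambda=\min\operatorname{Spec}\Delta|_{Z^\perp}=\inf(\operatorname{Spec}\Delta\setminus\{0\}).$$
Thus $\lambda=\tilde\lambda$ if $Z\cap B^\perp=0$, and $\lambda=0$ otherwise.

For finite $X$, the space $B^\perp=\ker\delta^*$ consists of the cycles and $Z^\perp=\operatorname{im}\partial$ of the boundaries. Hence $Z\cap B^\perp$ is isomorphic to the reduced real homology $H_{d-1}(X)$, as Eckmann observed [E].

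**The walk.** Fix $0\le p<1$. A walker at the oriented $(d-1)$-cell $\sigma$ stays there with probability $p$. Otherwise it moves to one of its $d\deg\sigma$ neighbours, chosen uniformly. The neighbours are the cells $\overline{\sigma'}$ such that $\sigma'\ne\sigma$ and $\sigma,\sigma'\prec\tau$ for some $\tau$.

Let $\mathbf p_n^\sigma$ be the law at time $n$ of the walk started at $\sigma$. Put
$$a=\frac{p(d-1)+1}{d},\qquad c=\frac{1-p}{p(d-1)+1},\qquad p_*=\frac{d-1}{3d-1}.$$
The *normalized expectation process* is
$$\mathcal E_n^\sigma(x)=a^{-n}\big(\mathbf p_n^\sigma(x)-\mathbf p_n^\sigma(\bar x)\big).$$

The main theorem is the following.

**Theorem 1** ([PR, Theorem 2.9]). *Let $X$ be finite.*

* **(a)** *If $p>p_*$, then $\mathcal E_\infty^\sigma=\lim_n\mathcal E_n^\sigma$ exists for every $\sigma$. If $p=p_*$, it exists if and only if the component of $\sigma$ is not disorientable.*
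* **(b)** *Whenever $\mathcal E^\sigma_\infty$ exists, it is the orthogonal projection of $\mathbf 1_\sigma$ onto $Z$, and so is closed. If all these limits exist, their projections onto the cycles span a space of dimension $\dim H_{d-1}(X)$. In particular, they are all exact if and only if $H_{d-1}(X)=0$.*
* **(c)** *If $p\ge\frac12$, then*
$$\|\mathcal E_n^\sigma-\mathcal E_\infty^\sigma\|=\operatorname{dist}(\mathcal E_n^\sigma,Z)\le(1-c\tilde\lambda)^n,\qquad \operatorname{dist}(\mathcal E_n^\sigma,B)\le(1-c\lambda)^n.$$

So at $p=p_*$ the limits all exist and are exact if and only if $H_{d-1}(X)=0$ and no component is disorientable. The statement in [PR] opens by asserting that the limit exists, without qualification. A single simplex at $p=p_*$ shows that a qualification is needed, and the restatement in [R] includes one.

The other principal results of [PR] concern infinite complexes. For $k\ge2$, the *arboreal complex* $T_k^d$ is built from one $d$-cell in rounds. Each round attaches $k-1$ new $d$-cells, each with a new vertex, to every $(d-1)$-cell created in the previous round. Put
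$$\gamma_\pm=\frac{(\sqrt d\pm\sqrt{k-1})^2}{k}.$$

**Theorem 2** ([PR, Theorem 3.3]). *On $T_k^d$, the spectrum of $\Delta$ is $[\gamma_-,\gamma_+]$ if $k>d$, and $\{0\}\cup[\gamma_-,\gamma_+]$ if $2\le k\le d$.*

In [PR] this is stated for the operator $(1-\Delta)/d$.

Two $(d-1)$-cells are adjacent if they lie in a common $d$-cell. The *ball* of radius $r$ about a $(d-1)$-cell is the subcomplex generated by the $(d-1)$-cells within distance $r$, together with the $d$-cells all of whose faces are among them.

Consider complexes with one component and a common bound on their $(d-1)$-degrees. We write $X_n\to X$ if root cells can be chosen so that, for each $r$, the rooted $r$-balls of $X_n$ and $X$ are isomorphic for all large $n$.

**Theorem 3** ([PR, Theorem 3.11]). *If $X_n\to X$, then $\limsup\lambda(X_n)\le\lambda(X)$ under any one of the following conditions.*

* **(i)** *$\lambda(X)\ne0$.*
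* **(ii)** *Zero is a non-isolated point of $\operatorname{Spec}\Delta_X|_{B^\perp}$.*
* **(iii)** *The $(d-1)$-skeletons of the $X_n$ are expanders. That is, their $(d-2)$-degrees are uniformly bounded, and for a fixed $\varepsilon>0$ we have $\delta^*\delta\ge\varepsilon$ on the orthogonal complement of the exact $(d-2)$-forms.*

**Theorem 4** ([PR, Theorem 3.10] for $d=k=2$). *Let $2\le k\le d$, and let $X_r$ be the ball of radius $r\ge1$ in $T_k^d$. Then $\lambda(X_r)\ge\gamma_->0$ and $\lambda(X_r)\to\gamma_-$, but $\lambda(T_k^d)=0$.*

For $d=k=2$ we have $\gamma_-=\frac32-\sqrt2$.

## 2. Previous proofs and what is new

**Theorem 1.** The proof in [PR] expands the transition operator and the Laplacian in coordinates and compares them. It then uses a maximum principle to show $\Delta\le d+1$ and to analyse equality, and treats $p>p_*$ and $p=p_*$ separately. Mukherjee and Steenbergen [MS] follow the same plan for the lower Laplacian.

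The shortest route I know in the literature replaces the maximum principle by the Cauchy–Schwarz estimate of Horak and Jost [HJ]. The equality case is then handled by circuits [HJ] or by balance in signed graphs [JZ, SWF]. See [VBSB] for a recent general framework using signed graphs.

Here the comparison of operators, the spectral bound and its equality case all come from one factorization of the walk. It needs no alternating-sum expansion, maximum principle or signed-graph theory, and it explains both thresholds. The Horak–Jost estimate becomes the fact that a projection does not increase norms. The last step, diagonalizing a symmetric matrix, is the usual one. Since the earlier proofs are already elementary, the saving in length is smaller here than for Theorems 2–4.

**Theorems 2–4.**

| Theorem | Earlier proofs | Proof here |
|---|---|---|
| 2 | Spherical eigenforms, explicit resolvents and Stone's formula [PR]; the spectral measure via branching walks [R] | The triangle inequality for two isometries, and a plane wave |
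| 3 | Weak convergence of spectral measures, then truncation of a harmonic form [PR] | Copying a finitely supported test form |
| 4 | Full diagonalization of the balls in $T_2^2$ and analysis of characteristic polynomials [PR, §3.6] | The same triangle inequality, for all $2\le k\le d$ |

To my knowledge, the new contributions are these proofs and the extension of Theorem 4 beyond $d=k=2$.

**Borrowed ideas.** Iterated projections and reflections go back to von Neumann [vN] and Cimmino [C]. Two projections on the edge space of a bipartite graph appear in Szegedy's work [Sz]. Directing a tree towards an end is a standard device. Theorem 2 could also be deduced from the known spectrum of the biregular tree [GM], which we do not use.

We use only textbook facts about bounded self-adjoint operators, including that $TT^*$ and $T^*T$ have the same nonzero spectrum.

## 3. Proof of Theorem 1

A *flag* is a pair $(\sigma,\tau)$ with $\sigma\prec\tau$ and $\dim\tau=d$. Consider the functions on flags that are odd under $(\sigma,\tau)\mapsto(\bar\sigma,\bar\tau)$. Give them the $\ell^2$ norm, counting each opposite pair once. Define
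$$Jf(\sigma,\tau)=\frac{f(\sigma)}{\deg\sigma},\qquad Q\varphi(\sigma,\tau)=\frac1{d+1}\sum_{\sigma'\prec\tau}\varphi(\sigma',\tau).$$
The map $J$ is an isometry from $\Omega^{d-1}$ into this space, with adjoint $J^*\varphi(\sigma)=\sum_{\tau\succ\sigma}\varphi(\sigma,\tau)$. The map $Q$ is the orthogonal projection onto the functions that depend only on $\tau$. By the definitions,
$$K:=J^*QJ=\frac{\Delta}{d+1}.$$

**The factorization.** One step of the walk from $\sigma$ has three stages.

1. Choose a flag $(\sigma,\tau)$ uniformly.
2. Stay there with probability $p$. Otherwise move to the opposite of one of the other $d$ flags of $\tau$, chosen uniformly.
3. Forget the $d$-cell.

Each stage commutes with reversing orientations, so it acts on the odd parts of distributions. The first acts as $J$ and the third as $J^*$. The second acts as
$$p-\frac{1-p}{d}\big((d+1)Q-1\big)=a(1-\omega Q),\qquad \omega=(d+1)c>0.$$
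Therefore
$$\mathcal E_n^\sigma=\big(J^*(1-\omega Q)J\big)^n\mathbf 1_\sigma=(1-\omega K)^n\mathbf 1_\sigma.\tag{1}$$
The number $\omega$ is strictly decreasing in $p$. It equals $2$ at $p=p_*$ and $1$ at $p=\frac12$.

**The eigenvalues.** We have $\langle Kf,f\rangle=\|QJf\|^2$ and $\|f\|=\|Jf\|$. So the eigenvalues of $K$ lie in $[0,1]$, and $Kf=f$ exactly when $Jf$ depends only on $\tau$. That is, for some $F\in\Omega^d$,
$$f(\sigma')/\deg\sigma'=F(\tau)\quad\text{whenever }\sigma'\prec\tau.\tag{2}$$

There is a solution with $f(\sigma)\neq0$ if and only if the component of $\sigma$ is disorientable. Indeed, given such a solution, $|F|$ is a nonzero constant on the component. Orient each $d$-cell so that $F>0$. Each then induces on its faces the orientation with $f>0$, so this is a disorientation. Conversely, given a disorientation, set $F=1$ on its cells and $f=\deg$ on their induced faces, and set both to zero off the component. This solves (2).

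**Conclusion.** Write $\mathbf 1_\sigma=\sum_\kappa f_\kappa$ with $Kf_\kappa=\kappa f_\kappa$. Then $f_0$ is the projection of $\mathbf 1_\sigma$ onto $Z$. Since $\langle\mathbf 1_\sigma,f\rangle=f(\sigma)/\deg\sigma$, we have $f_1\ne0$ exactly when the component of $\sigma$ is disorientable. By (1),
$$\mathcal E_n^\sigma=f_0+\sum_{0<\kappa\le1}(1-\omega\kappa)^nf_\kappa.\tag{3}$$
This converges if and only if $f_\kappa=0$ whenever $\omega\kappa\ge2$, and the limit is then $f_0$. The condition is vacuous for $\omega<2$ and reads $f_1=0$ for $\omega=2$. This proves (a).

As $\sigma$ varies, the forms $f_0$ span $Z$. Their projections onto $B^\perp$ therefore span $Z\cap B^\perp\cong H_{d-1}(X)$. This proves (b).

If $p\ge\frac12$, then $\omega\le1$, so $0\le1-\omega\kappa\le1-c\tilde\lambda$ for every nonzero eigenvalue $\kappa$. Since $\|\mathbf 1_\sigma\|\le1$, the orthogonal sum (3) gives the first assertion of (c). If $B=Z$, the second bound is the same as the first. Otherwise $\lambda=0$, and it follows from $\|\mathcal E_n^\sigma\|\le1$. ∎

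## 4. Proof of Theorem 2

Put $q=k-1$. The incidence graph of $T^d_k$ is a tree, so we can orient the cells to make all incidence signs $+1$. Identify forms with functions on these cells, with the unweighted $\ell^2$ norm $|\cdot|$ and standard basis $(e_x)$. Let $D$ be the matrix of $\partial$. Taking adjoints in this norm, we have $k\Delta=DD^*$.

Fix an end of the tree, and let the *parent* of a node be its neighbour towards that end. Every $d$-cell has $d$ children and every $(d-1)$-cell has $q$ children. Set
$$Ve_\tau=\frac1{\sqrt d}\sum_{\sigma\text{ child of }\tau}e_\sigma,\qquad We_\sigma=\frac1{\sqrt q}\sum_{\tau\text{ child of }\sigma}e_\tau.$$
Distinct nodes have disjoint sets of children, so $V$, $W$ and $S=VW$ are isometries. The faces of a $d$-cell are its children and its parent, so
$$D=\sqrt d\,V+\sqrt q\,W^*.$$
By the triangle inequality, $D$ has norm at most $\sqrt d+\sqrt q$, and
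$$|DF|\ge(\sqrt d-\sqrt q)\,|F|,\qquad |D^*f|\ge(\sqrt q-\sqrt d)\,|f|.\tag{4}$$

If $q\ge d$, the second inequality gives $\operatorname{Spec}\Delta\subseteq[\gamma_-,\gamma_+]$.

If $q<d$, the first gives $\operatorname{Spec}(D^*D/k)\subseteq[\gamma_-,\gamma_+]$, so $\operatorname{Spec}\Delta\subseteq\{0\}\cup[\gamma_-,\gamma_+]$. In this case $0$ is an eigenvalue. Indeed, in
$$D^*=V^*(\sqrt d+\sqrt q\,S)$$
the second factor is invertible, while $V^*$ kills $e_\sigma-e_{\sigma'}$ for any two children $\sigma,\sigma'$ of a $d$-cell. Two such children exist because $d>q\ge1$.

It remains to fill the interval. Fix $\sigma$ and put $u_m=S^me_\sigma$. These unit vectors are supported on different generations, so they are orthonormal. We have
$$DD^*=dVV^*+q+\sqrt{dq}\,(S+S^*).$$
For $m\ge1$ the vector $u_m$ lies in the image of $V$, and hence
$$DD^*u_m=(d+q)u_m+\sqrt{dq}\,(u_{m-1}+u_{m+1}).$$
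After complexifying, let $g_N=\sum_{m=1}^Ne^{im\theta}u_m$ and $t=d+q+2\sqrt{dq}\cos\theta$. Then $|g_N|=\sqrt N$, while $(DD^*-t)g_N$ consists of four boundary terms, each of norm $\sqrt{dq}$. Thus $t\in\operatorname{Spec}DD^*$. As $\theta$ varies, $t/k$ covers $[\gamma_-,\gamma_+]$. ∎

## 5. Proof of Theorem 3

A finitely supported form on $X$ can be copied to $X_n$ for large $n$, using an isomorphism of large balls. This preserves its norm and the norms of its images under the local operators $\partial$, $\partial^*$, $\partial^*\partial$ and $\delta^*$, where $\delta^*f(\rho)=\sum_{\sigma\succ\rho}f(\sigma)$.

The boundaries of finitely supported $d$-forms are dense in $Z^\perp=\overline{\operatorname{im}\partial}$. So in any complex
$$\tilde\lambda=\inf\left\{\frac{\|\partial^*\partial F\|^2}{\|\partial F\|^2}\;:\;F\text{ finitely supported},\ \partial F\ne0\right\}.$$
Copying $F$ gives, with no further hypothesis,
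$$L:=\limsup\lambda(X_n)\le\limsup\tilde\lambda(X_n)\le\tilde\lambda(X).\tag{5}$$
Under (i) we have $\lambda(X)=\tilde\lambda(X)$, and under (ii) both are zero. This settles those two cases.

Assume (iii). The degree bound passes to $X$. So on each $X_n$ and on $X$, the operator $\delta$ is bounded and $B^\perp=\ker\delta^*$. On $X_n$, the exact $(d-2)$-forms lie in $\ker\delta$. Hence the nonzero spectrum of $\delta^*\delta$, and therefore of $\delta\delta^*$, lies in $[\varepsilon,\infty)$.

Write $f\in\Omega^{d-1}(X_n)$ as $z+b$, with $z\in B^\perp$ and $b\in\overline B\subseteq Z$. Then $\|\partial^*f\|^2\ge\lambda(X_n)\|z\|^2$ and $\|\delta^*f\|^2\ge\varepsilon\|b\|^2$. It follows that
$$\|\partial^*f\|^2\ge\lambda(X_n)\big(\|f\|^2-\varepsilon^{-1}\|\delta^*f\|^2\big).$$
By copying, the same inequality holds for finitely supported $f$ on $X$, with $L$ in place of $\lambda(X_n)$. By continuity it holds for all $f\in\Omega^{d-1}(X)$. For $f\in B^\perp$ it reads $\langle\Delta f,f\rangle\ge L\|f\|^2$. Thus $\lambda(X)\ge L$. ∎

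## 6. Proof of Theorem 4

Extend $F\in\Omega^d(X_r)$ by zero to $T_k^d$. The $(d-1)$-degrees in $X_r$ are at most $k$, so (4) gives
$$\|\partial F\|^2\ge\frac{|DF|^2}{k}\ge\gamma_-\|F\|^2.$$
Hence every nonzero eigenvalue of $\Delta$ on $X_r$ is at least $\gamma_-$.

The ball $X_r$ is built by attaching simplices one at a time along a single face, each with a new vertex. It is therefore contractible, and $\lambda(X_r)=\tilde\lambda(X_r)\ge\gamma_-$. In the other direction, (5) and Theorem 2 give
$$\limsup\lambda(X_r)\le\tilde\lambda(T_k^d)=\gamma_-.$$

On $T^d_k$ we showed that $Z\ne0$, so $\lambda(T_k^d)=0$ will follow from $B=0$. For this we repeat the argument of [PR, Lemma 3.1].

Every $(d-2)$-cell $\rho$ has infinitely many distinct cofaces $\sigma_i\succ\rho$. Indeed, a $d$-cell containing $\rho$ has two faces containing $\rho$. At least one is a child, and we can continue to a child of that face.

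Suppose $h\in\Omega^{d-2}$ and $\delta h\in\Omega^{d-1}$. Then $\delta h(\sigma_i)/k-h(\rho)$ is the sum of $h$ over the other $d-1$ faces of $\sigma_i$. These faces are different for different $i$, since each of them together with $\rho$ spans $\sigma_i$. By square summability, both this sum and $\delta h(\sigma_i)$ tend to zero. So $h(\rho)=0$ for every $\rho$, and $B=0$. ∎
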